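\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\a{\mathfrak a}
\def\R{\mathbb R}
\def\K{{\mathcal K}}
\def\HH{{\mathcal H}}
\def\A{{\mathcal A}}

\begin{document}

\title[Nonlocal diffusion with absorption]{Asymptotic behavior for a nonlocal diffusion equation with absorption and arbitrary bounded initial data. All exponents and the optimal region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlocal diffusion, absorption, large time behavior.}
\subjclass[2020]{35K57, 35B40, 45K05}

\begin{abstract}
We consider the equation $u_t=J*u-u-u^p$ in $\R^N$, with any $p>1$ and any bounded, nonnegative, nontrivial initial datum $u_0$. We prove that there is a solution $v$ of the heat equation with absorption such that $u/v\to1$ as $t\to\infty$, uniformly for $|x|=o(t^{3/4})$, and that this region is optimal. If $p\le1+2/N$, or if $u_0$ is nonintegrable and its local averages vanish at infinity, the datum of $v$ can be taken to be $\int_0^{u_0}(1+r^{p-1})^{-1}dr$. In general it cannot be taken to be $u_0$. For supercritical powerlike data we obtain convergence in relative error in the whole space. We also determine the behavior in the two cases with $p=1+2/N$ that had been left open.
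\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the large time behavior of the bounded solution to
\begin{equation}\label{problem}
u_t=Lu-u^p\quad\mbox{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where $p>1$, $Lu=J*u-u$, and $J\in C_0^\infty(\R^N)$ is radial and nonnegative with unit integral. Throughout, $0\le u_0\in L^\infty(\R^N)$ and $u_0\not\equiv0$. The equation describes a population whose members jump according to the law $J$ and are removed at the rate $u^{p-1}$; see \cite{F}.

On large scales $L$ resembles $\a\Delta$, with $\a=\frac1{2N}\int J(z)|z|^2dz$ (see \cite{ChChR,IR}). The natural local counterpart of \eqref{problem} is therefore
\begin{equation}\label{local}
v_t=\a\Delta v-v^p.
\end{equation}
The asymptotics of \eqref{local} were studied in \cite{GKS,GV,KP,KU}, and Herraiz \cite{H} classified them for data such that
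\begin{equation}\label{power}
|x|^\alpha u_0(x)\to A>0\quad\mbox{as }|x|\to\infty.
\end{equation}

\bigskip

For \eqref{problem} the regimes have been treated one at a time. Pazoto and Rossi \cite{PR} considered integrable data and $p>1+2/N$. Terra and Wolanski \cite{TW1} proved that, under \eqref{power} with $\alpha\le N$ and $p>1+2/\alpha$, the function $u$ behaves in the sets $|x|\le K\sqrt t$ like the solution of the heat equation with the same datum. In \cite{TW2} they added the case $p=1+2/\alpha$, $\alpha<N$, and more general tails, such as powers with logarithmic factors. Salort, Terra and Wolanski \cite{STW} dealt with $|x|^{2/(p-1)}u_0\to\infty$. Recently, Cort\'azar, Quir\'os and Wolanski \cite{CQW} settled the case $p<1+2/N$, $|x|^{2/(p-1)}u_0\to A\ge0$.

In these works $u_0$ is either integrable or subject to a pointwise condition at infinity, and the profile is identified on the scale $|x|\le K\sqrt t$. Two cases, both with $p=1+2/N$, are left open in \cite{CQW}. The first is that of integrable data, for which $t^{N/2}u\to0$ by \cite{TW2}. The second is the doubly critical case, \eqref{power} with $\alpha=N$.

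\bigskip

Our aim is to remove the restrictions on $p$ and $u_0$ and to find the true region of validity. General bounded data need not lead to any profile, even for the heat equation \cite{VZ}, so we compare $u$ with a solution of \eqref{local}. We prove in Theorem \ref{main} that \emph{for every $p>1$ and every $u_0$ there is a solution $v$ of \eqref{local}, with a bounded datum $v_0$, such that}
\begin{equation}\label{ratio}
\limsup_{t\to\infty}\ \sup_{|x|\le\theta t^{3/4}}\Big|\log\frac{u(x,t)}{v(x,t)}\Big|\le C\theta^4\qquad\mbox{for all small }\theta>0.
\end{equation}
In particular, $u/v\to1$ uniformly for $|x|\le R(t)$ whenever $R(t)=o(t^{3/4})$. This is optimal: if $u_0$ has compact support, the left hand side of \eqref{ratio} is at least $c\theta^4$ for every choice of $v$ (Theorem \ref{sharp}).

The datum of $v$ is governed by the function
\begin{equation}\label{Phi}
\Phi(s)=\int_0^s\frac{dr}{1+r^{p-1}},
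\end{equation}
which accounts for the mass absorbed before the first jump. If $p\le1+2/N$ we may take $v_0=\Phi(u_0)$, with no hypothesis on $u_0$. The same is true for $p>1+2/N$ if $u_0\notin L^1$ and
\begin{equation}\label{vanish}
\int_{B_1(x)}u_0\to0\quad\mbox{as }|x|\to\infty.
\end{equation}
In both cases $v_0=u_0$ is also admissible when $u_0\to0$ at infinity, but not in general (Remark \ref{example}). If $p>1+2/N$ and $u_0\in L^1$, it suffices to modify $\Phi(u_0)$ in a ball. In these three cases we prove more: for every small $\ep>0$,
\begin{equation}\label{global}
|u(x,t)-v(x,t)|\le\ep\,v(x,t)+e^{-c\sqrt{\ep t}}\qquad\mbox{for all }x\in\R^N,\ t\ge t_\ep.
\end{equation}
For the remaining data our $v_0$ is not explicit, and we do not know whether \eqref{global} can be achieved.

We give two applications. Under the hypotheses of \cite{TW1}, the quotient of $u$ and the solution of the heat equation with datum $u_0$ tends to $1$ uniformly in all of $\R^N$ (Theorem \ref{super}). For $p=1+2/N$ we show that
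\begin{equation}\label{logprofile}
(t\log t)^{N/2}u(x,t)-\Big(\frac N2\Big)^{N/2}\Big(1+\frac2N\Big)^{N^2/4}e^{-|x|^2/(4\a t)}\to0\quad\mbox{uniformly in }\R^N
\end{equation}
if and only if $\int_{|x|>r}u_0=o\big((\log r)^{-N/2}\big)$, and that in the doubly critical case $u$ approaches a self-similar solution of \eqref{local}, as predicted in \cite{CQW} (Theorem \ref{critical}). For the local equation, the profile in \eqref{logprofile} is due to Galaktionov, Kurdyumov and Samarskii \cite{GKS}.

\bigskip

From \cite{PR,TW1} we take the idea of restarting the evolution at a large time $T$. Here the restarted problem is \eqref{local}, not a linear one. The error is measured in an $L^1$ norm whose weight solves an adjoint equation. This weight varies slowly in space whatever the datum is, and so no information on the tail of $u_0$ is needed. It then remains to analyze the interval $[0,T]$. Where $u_0$ has little mass, the analysis is explicit and produces $\Phi$. Where it has much mass, the discrepancy is forgotten as $t\to\infty$. Duality, Kato's inequality and Cram\'er's exponential tilting are classical tools. The scale $t^{3/4}$ is the familiar limit of the normal approximation for symmetric random walks; see \cite{GKPZ} for the kernel of the linear nonlocal equation beyond the scale $\sqrt t$.

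\bigskip

Section \ref{prelim} contains the linear estimates. In Section \ref{first} we collect properties of the solutions and prove a stability result for \eqref{local}. Section \ref{compare} compares the two equations after and before the time $T$. The main theorem and its optimality are proved in Section \ref{result}, and the applications in Section \ref{appl}.

\section{Preliminary results and the homogeneous equation}\label{prelim}

We write $\kappa=1/(p-1)$, $u(t)=u(\cdot,t)$ and
$$
G_t(z)=(4\pi\a t)^{-N/2}e^{-|z|^2/(4\a t)},\qquad Q_t(z)=t^{-N/2}e^{-|z|/\sqrt t},\qquad \K(z)=c_Ne^{-|z|},
$$
with $\int\K=1$. Unless otherwise stated, the constants $C,c>0$ depend only on $N$, $J$ and $p$. By $\omega(T)$ we denote quantities that tend to $0$ as $T\to\infty$.

The semigroup generated by $L$ is (see \cite{ChChR})
$$
S(t)f=e^{-t}f+W_t*f,\qquad W_t=e^{-t}\sum_{n\ge1}\frac{t^n}{n!}J^{*n}.
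$$
We use the following result of \cite{IR}, also recalled in \cite[Section 2]{TW1}:
\begin{equation}\label{IR}
t^{N/2}\|W_t-G_t\|_\infty\to0\quad\mbox{as }t\to\infty.
\end{equation}
The function $\lambda(\xi)=\int J(z)(e^{\xi\cdot z}-1)\,dz$ is a power series in $|\xi|^2$ with positive coefficients,
\begin{equation}\label{lambda}
\lambda(\xi)=\a|\xi|^2+\mathfrak b|\xi|^4+O(|\xi|^6),\qquad\mathfrak b>0.
\end{equation}
From the series for $W_t$ we get, for $|\xi|\le1$ in the case of the inequality,
\begin{equation}\label{moments}
e^{-t}+\int e^{\xi\cdot z}W_t(z)\,dz=e^{t\lambda(\xi)},\qquad e^{\xi\cdot z}W_t(z)\le Ce^{t\lambda(\xi)}.
\end{equation}

\begin{prop}\label{kernel}
For every $b>0$, $\ \sup_z t^{N/2}e^{b|z|/\sqrt t}|W_t(z)-G_t(z)|\to0$ as $t\to\infty$. Moreover, if $k\le C\K$ is a probability density and $s\ge0$ is fixed,
\begin{equation}\label{kernel2}
\int\big(|S(t-s)k-G_t|+|G_t*k-G_t|\big)e^{b|z|/\sqrt t}\,dz\to0\quad\mbox{as }t\to\infty.
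\end{equation}
\end{prop}

\begin{proof}
Let $|\xi|=2b/\sqrt t$ with $t$ large. Since $W_t=2e^{-t/2}W_{t/2}+W_{t/2}*W_{t/2}$, the Cauchy--Schwarz inequality, \eqref{IR} and \eqref{moments} give
$$
e^{\xi\cdot z}W_t(z)\le C_be^{-t/2}+\|W_{t/2}\|_\infty\int e^{2\xi\cdot y}W_{t/2}(y)\,dy\le C_bt^{-N/2}.
$$
Hence $W_t+G_t\le C_bt^{-N/2}e^{-2b|z|/\sqrt t}$. The first claim follows by taking the geometric mean of this bound and \eqref{IR}. The second follows from the first and dominated convergence, after the change of variables $z=\sqrt t\,z'$.
\end{proof}

We call $\psi$ an \emph{$\ell$-weight} if it is positive and integrable and $\log\psi$ has Lipschitz constant at most $1/\ell$. We put $\|f\|_\psi=\int|f|\psi$. By Fubini's theorem,
\begin{equation}\label{young}
\|k*f\|_\psi\le\|f\|_\psi\int|k|e^{|z|/\ell},\qquad \|k*f\|_\psi\ge\|f\|_\psi\int ke^{-|z|/\ell}\quad\mbox{if }k,f\ge0.
\end{equation}
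Thus, for $0<r\le b\ell^2$, $0\le j\le4$, and with constants depending also on $b$,
\begin{equation}\label{heatw}
\|D^jG_r*f\|_\psi\le Cr^{-j/2}\|f\|_\psi,\qquad\|G_r*|f|\,\|_\psi\ge c\|f\|_\psi.
\end{equation}
Finally, if $\ell\ge1$, Taylor's formula and the symmetry of $J$ yield
\begin{equation}\label{taylor}
\|(L-\a\Delta)g\|_\psi\le C\min\big\{\|D^2g\|_\psi,\|D^4g\|_\psi\big\}.
\end{equation}

\section{First properties of the solutions and stability for the local equation}\label{first}

Problem \eqref{problem} has a unique bounded solution and obeys the comparison principle; see \cite[Section 3]{TW1}. We write $v[f]$ for the bounded solution of \eqref{local} with datum $f\ge0$ at $t=0$. Comparison with solutions of $y'=-y^p$ gives $u^{p-1},v[f]^{p-1}\le\kappa/t$.

For $T\ge1$, let $\HH_T$ be the set of nontrivial, nonnegative solutions of \eqref{local} in $\R^N\times[T,\infty)$ such that $v^{p-1}\le\kappa/t$. For $v\in\HH_T$ and $T\le s\le t$, comparison gives
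\begin{equation}\label{two}
\Big(\frac st\Big)^\kappa G_{t-s}*v(s)\le v(t)\le G_{t-s}*v(s),\qquad
\Big(\frac st\Big)^\kappa S(t-s)u(s)\le u(t)\le S(t-s)u(s).
\end{equation}
In the same way, $u(t)\ge c(1+t)^{-\kappa}S(t)u_0$ and $v[f](t)\ge c(1+t)^{-\kappa}G_t*f$, with $c$ depending on the supremum of the datum. Also,
\begin{gather}
\exp\Big(-\int_0^t\|G_s*f\|_\infty^{p-1}ds\Big)\,G_t*f\le v[f](t)\le G_t*f,\label{linear}\\
\big|v[f](t)-v[g](t)\big|\le G_t*|f-g|,\qquad v[\mu f]\le\mu\,v[f]\quad\mbox{for }\mu\ge1.\label{contr}
\end{gather}
The analogue of \eqref{linear} holds for \eqref{problem}. Since $\|G_s*f\|_\infty\le\min\{\|f\|_\infty,Cs^{-N/2}\|f\|_1\}$, we see that, for $p>1+2/N$,
\begin{equation}\label{half}
v[f](t)\ge\tfrac12G_t*f\quad\mbox{if $\|f\|_1\le M$ and $\|f\|_\infty$ is small, depending on $M$.}
\end{equation}

For $0<\theta\le1$, let $e_\theta(t)=e^{-\theta^2\sqrt t/\a}$ and
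$$
d_\theta(f,g)=\limsup_{t\to\infty}\sup_{|x|\le\theta t^{3/4}}\Big|\log\frac fg\Big|,\qquad
D_\theta(f,g)=\limsup_{t\to\infty}\sup_{x\in\R^N}\Big|\log\frac{f+e_\theta}{g+e_\theta}\Big|.
$$
Both satisfy the triangle inequality. With $\theta$ fixed, we always write
$$
\tau=\frac{\a^2\sqrt t}{128\,\theta^2},\qquad t'=t-\tau.
$$
Unless otherwise stated, $o(1)$ refers to $t\to\infty$, uniformly in $x\in\R^N$, with $T$ and $\theta$ fixed.

\begin{lema}\label{zone}
Let $v\in\HH_T$. Then $d_\theta(f,v)\le D_\theta(f,v)$ for every $f>0$, and for large $t$
\begin{equation}\label{harnack}
\big(Q_\tau*v(t')\big)(x)\le C\big(v(x,t)+e_\theta(t)\big)\quad\mbox{for all }x\in\R^N.
\end{equation}
\end{lema}

\begin{proof}
By \eqref{two} with $s=T$, we have $v\ge e_\theta^{1/2}$ for $|x|\le\theta t^{3/4}$ and large $t$. This proves the first claim.

Let $s=t/2-\tau\in[t/4,t/2]$ and $r=\a s/\sqrt\tau$. If $|z|\le r$, then $G_s(z-y)\le G_s(z)e^{|y|/(2\sqrt\tau)}$, so that $Q_\tau*G_s(z)\le CG_s(z)\le CG_{t/2}(z)$. On the other hand,
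$$
\int_{|z|>r}Q_\tau*G_s\le Ce^{-r/(4\sqrt\tau)}+Ce^{-r^2/(32\a s)}\le Ce^{-\a t/(128\tau)}=Ce_\theta(t).
$$
Since $v(t')\le G_s*v(t/2)$ and $v(t/2)\le1$ for large $t$, we get $Q_\tau*v(t')\le CG_{t/2}*v(t/2)+Ce_\theta$. Now use \eqref{two}.
\end{proof}

Next we estimate how far $v$ is from solving the nonlocal equation.

\begin{lema}\label{consist}
Let $v\in\HH_T$ and let $\psi$ be an $\ell$-weight with $\ell\ge1$ and $4\ell^2\le s-T$. Then
$$
\|(L-\a\Delta)v(s)\|_\psi\le C\big(\ell^{-4}+\ell^{-1}s^{-1}\big)\|v(s)\|_\psi.
$$
\end{lema}

\begin{proof}
By \eqref{two} and \eqref{heatw}, $\|v(\sigma)\|_\psi\le C\|v(s)\|_\psi$ for $s-2\ell^2\le\sigma\le s$. For $s-\ell^2\le\sigma\le s$ we use the variation of constants formula
$$
v(\sigma)=G_{\ell^2}*v(\sigma-\ell^2)-\int_0^{\ell^2}G_r*v^p(\sigma-r)\,dr.
$$
As $v^{p-1}\le C/s$ at the times involved, it gives $\|\nabla v(\sigma)\|_\psi\le C\ell^{-1}\|v(s)\|_\psi$. Hence $\|\nabla v^p(\sigma)\|_\psi\le C\ell^{-1}s^{-1}\|v(s)\|_\psi$.

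Now apply $L-\a\Delta$ to the formula with $\sigma=s$, and use \eqref{heatw} and \eqref{taylor}. The first term contributes at most $C\ell^{-4}\|v(s)\|_\psi$. The second contributes at most
$$
C\int_0^{\ell^2}\min\{r^{-1/2},r^{-3/2}\}\,\|\nabla v^p(s-r)\|_\psi\,dr\le C\ell^{-1}s^{-1}\|v(s)\|_\psi.\qedhere
$$
\end{proof}

We now introduce the weights. Given $v\in\HH_T$ and a point $(x,t)$ with $t$ large, put $V=v^{p-1}$. For $\A\in\{L,\a\Delta\}$ and $\mu\in\{1,p\}$, let $\psi$ be the bounded solution of
\begin{equation}\label{adjoint}
-\psi_s=\A\psi-\mu V\psi\quad\mbox{in }\R^N\times[T,t'],\qquad\psi(y,t')=Q_\tau(x-y).
\end{equation}
It is positive and integrable in $y$.

\begin{lema}\label{weight}
There is $\Lambda\ge2$, depending only on $N$, $J$ and $p$, such that $\log\psi(s)$ has Lipschitz constant at most $\tau^{-1/2}+\Lambda s^{-1/2}$ for $T\le s\le t'$.
\end{lema}

\begin{proof}
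Let $\gamma=\min\{1/2,p-1\}$. H\"older's inequality gives $|\nabla G_r*f|\le Cr^{-1/2}(G_r*f)^{1-\gamma}\|f\|_\infty^\gamma$ for $f\ge0$. We insert this in the variation of constants formula on $[\max\{T,s/2\},s]$. On that interval, $G_{s-\sigma}*v(\sigma)\le Cv(s)$ and $v^{p-1}\le C/s$. We obtain $|\nabla v(s)|\le C(s-T)^{-1/2}v(s)^{1-\gamma}s^{-\kappa\gamma}$, and therefore
$$
|\nabla V(s)|\le C(s-T)^{-1/2}s^{-1},\qquad\int_s^\infty\|\nabla V(\sigma)\|_\infty\,d\sigma\le Cs^{-1/2}.
$$
Let $b(s)=\tau^{-1/2}+\mu\int_s^{t'}\|\nabla V\|_\infty$. For every $h\in\R^N$, the function $e^{-b(s)|h|}\psi(y+h,s)$ is a subsolution of \eqref{adjoint}. Hence it lies below $\psi(y,s)$.
\end{proof}

We write $\psi_1$ and $\psi_p$ for the solutions of \eqref{adjoint} with $\A=\a\Delta$ and $\mu=1$, $\mu=p$ respectively. Clearly $\psi_p\le\psi_1$. The next lemma expresses the loss of memory caused by the absorption.

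\begin{lema}\label{forget}
Let $p\le1+2/N$ and $\delta>0$. Then $\psi_p(y_0,T)\le o(1)\,\psi_1(y_0,T)$, uniformly for those $y_0$ with $\int_{B_1(y_0)}v(T)\ge\delta$.
\end{lema}

\begin{proof}
By translation we may assume that $y_0=0$. From \eqref{two}, $v(T+2)\ge c\delta G_1$. By comparison, $v(s)\ge a(s)G_{s-T-1}$ for $s\ge T+2$, where
$$
a'=-a^p\|G_{s-T-1}\|_\infty^{p-1},\qquad a(T+2)=c\delta.
$$
Since $p\le1+2/N$, we have $a(s)\to0$ as $s\to\infty$. Moreover, for every $R>0$ there is $c_R>0$ such that
\begin{equation}\label{Vlow}
(p-1)V(y,s)\ge-c_R\,a'(s)/a(s)\quad\mbox{if }|y|\le R\sqrt s,\ s\ge2T+2.
\end{equation}

Let $\Gamma_\mu$ be the fundamental solution of $\Gamma_s=\a\Delta\Gamma-\mu V\Gamma$ with pole at $(0,T)$, so that $0\le\Gamma_p\le\Gamma_1\le G_{s-T}$. Put $P_\mu=\psi_1\Gamma_\mu/\psi_1(0,T)$. Then $\int P_1(s)=1$. For $\rho=(s+|y|^2)^{1/2}$ and $s\le\tau$, Lemma \ref{weight} gives
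$$
\frac d{ds}\int\rho P_1=\int\big(\rho_s+\a\Delta\rho+2\a\nabla\rho\cdot\nabla\log\psi_1\big)P_1\le Cs^{-1/2}.
$$
Thus $\int\rho P_1\le C\sqrt s$, and $\int_{|y|>R\sqrt s}P_p\le\int_{|y|>R\sqrt s}P_1\le C/R$ for $s\le\tau$.

The function $q(s)=\int P_p(s)$ satisfies $q(T)=1$, $q(t')=\psi_p(0,T)/\psi_1(0,T)$ and $q'=-(p-1)\int VP_p\le0$. By \eqref{Vlow},
$$
q'\le c_R\frac{a'}a\Big(q-\frac CR\Big)\quad\mbox{for }2T+2\le s\le\tau.
$$
Hence $q(t')\le q(\tau)\le C/R+\big(a(\tau)/a(2T+2)\big)^{c_R}$. Let $t\to\infty$ and then $R\to\infty$.
\end{proof}

Let $\ell_T=\sqrt T/(2\Lambda)$. For large $t$, both $\psi_1(T)$ and $\psi_p(T)$ are $\ell_T$-weights. We shall also use
\begin{equation}\label{H}
H=G_{t'-T}*Q_\tau(x-\cdot),
\end{equation}
which is a $\sqrt\tau$-weight and satisfies $H\ge\psi_1(T)$.

\begin{prop}\label{stability}
Let $v_1,v_2\in\HH_T$ and $E\subset\R^N$. Assume that, for $i=1,2$, one of the following holds:
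\begin{enumerate}
\item[(a)] $p\le1+2/N$ and $\inf_{y\in E}\int_{B_1(y)}v_i(T)>0$;
\item[(b)] $p>1+2/N$, $E$ is bounded and $v_i(T)\notin L^1$.
\end{enumerate}
Assume also that there are $\ep,B\ge0$ such that, for every $\ell_T$-weight $\phi$,
\begin{equation}\label{hyp}
\|v_1(T)-v_2(T)\|_\phi\le\ep\min_i\|v_i(T)\|_\phi+B\int_E\phi.
\end{equation}
Then $D_\theta(v_1,v_2)\le C\ep$.
\end{prop}

\begin{proof}
We form $\psi_1$ and $\psi_p$ with $V=v_2^{p-1}$. Duality gives $\|v_2(T)\|_{\psi_1(T)}=(Q_\tau*v_2(t'))(x)=:n$. By convexity, $(v_1-v_2)_+$ is a subsolution of $\zeta_s=\a\Delta\zeta-pV\zeta$. Using $G_\tau\le CQ_\tau$ and \eqref{hyp}, we find
\begin{align*}
(v_1-v_2)_+(x,t)&\le C\big(Q_\tau*(v_1-v_2)_+(t')\big)(x)\le C\|v_1(T)-v_2(T)\|_{\psi_p(T)}\\
&\le C\ep n+CB\int_E\psi_p(T).
\end{align*}
We claim that $\int_E\psi_p(T)\le o(1)\,n$.

In case (a), Lemma \ref{forget} and the fact that $\psi_1(T)$ is an $\ell_T$-weight give
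$$
\int_E\psi_p(T)\le o(1)\int_E\psi_1(y,T)\Big(\int_{B_1(y)}v_2(T)\Big)dy\le o(1)\,n.
$$
In case (b), fix $M>0$ and let $f$ be the multiple of $v_2(T)\chi_{B_R}$ with integral $M$. For large $R$ we have $f\le v_2(T)$, and \eqref{half} applies. Hence $\int Hf\le2n$. The quotient $H(y)/H(0)$ tends to $1$ uniformly on bounded sets, so
$$
\int_E\psi_p(T)\le\int_EH\le(2+o(1))\frac{|E|}M\,n.
$$
As $M$ is arbitrary, the claim follows.

By \eqref{harnack}, $v_1+e_\theta\le(1+C\ep+o(1))(v_2+e_\theta)$. Exchanging $v_1$ and $v_2$ finishes the proof.
\end{proof}

\section{Comparison between the nonlocal and the local equations}\label{compare}

For $T\ge1$, let $w^T\in\HH_T$ be the solution of \eqref{local} such that $w^T(T)=\K*u(T)$.

\begin{prop}\label{restart}
There are $\theta_0,T_0>0$, depending only on $N$, $J$ and $p$, such that
$$
D_\theta(u,w^T)\le C\theta^4+\omega(T)\quad\mbox{for }0<\theta\le\theta_0,\ T\ge T_0.
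$$
Here $\omega$ does not depend on $\theta$.
\end{prop}

\begin{proof}
Write $w=w^T$, $r=\sqrt T$ and $T_1=T+r$. Let $\psi$ solve \eqref{adjoint} with $\A=L$, $\mu=1$ and $V=w^{p-1}$. Set
$$
n(s)=\|w(s)\|_{\psi(s)},\qquad m(s)=\|u(s)-w(s)\|_{\psi(s)}.
$$

We start at time $T_1$. For $T\ge T_0$ and large $t$, $\psi(T_1)$ is a $\sqrt r$-weight. By \eqref{two}, $u(T_1)$ and $w(T_1)$ agree with $S(r)u(T)$ and $G_r*\K*u(T)$, respectively, up to factors $1+O(T^{-1/2})$. So Proposition \ref{kernel} and \eqref{young} give
\begin{equation}\label{start}
m(T_1)\le\omega(T)\|u(T)\|_{\psi(T_1)}\le C\omega(T)\,n(T_1).
\end{equation}

Next we consider $T_1\le s\le t'$. Since $|u^p-w^p|\ge V|u-w|$, we have Kato's inequality
$$
\partial_s|u-w|\le L|u-w|-V|u-w|+|(L-\a\Delta)w|.
$$
Also, $n'=\int\psi\,(\a\Delta-L)w$. Therefore both $m'$ and $|n'|$ are at most $\|(L-\a\Delta)w\|_{\psi(s)}$. By Lemma \ref{weight} we may apply Lemma \ref{consist} with $1/\ell=\tau^{-1/2}+\Lambda(s-T)^{-1/2}$. This gives $m'\le\eta n$ and $|n'|\le\eta n$, where $\eta=C(\ell^{-4}+\ell^{-1}s^{-1})$ satisfies
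$$
\int_{T_1}^{t'}\eta\le C\big(t\tau^{-2}+T^{-1/2}+\tau^{-1/2}\log t\big)\le C\big(\theta^4+T^{-1/2}\big)+o(1).
$$
By Gronwall's lemma, $n(s)\le Cn(t')$. Together with \eqref{start} and \eqref{harnack}, this yields
\begin{equation}\label{middle}
\big(Q_\tau*|u-w|(t')\big)(x)=m(t')\le\big(C\theta^4+\omega(T)+o(1)\big)\big(w(x,t)+e_\theta(t)\big).
\end{equation}

Finally we pass from $t'$ to $t$. By \eqref{two}, $u(t)=(1+o(1))S(\tau)u(t')$ and $w(t)=(1+o(1))G_\tau*w(t')$. By Proposition \ref{kernel},
$$
|S(\tau)u(t')-G_\tau*w(t')|\le e^{-\tau}+CQ_\tau*|u-w|(t')+o(1)\,Q_\tau*w(t').
$$
If $\theta_0$ is small, $e^{-\tau}=o(e_\theta)$. Thus \eqref{middle} and \eqref{harnack} give
$$
|u-w|\le\big(C\theta^4+\omega(T)+o(1)\big)(w+e_\theta).
$$
We may assume that $C\theta^4+\omega(T)\le1/2$, and the result follows.
\end{proof}

We turn to the interval $[0,T]$. We consider data $v_0$ such that
\begin{equation}\label{admissible}
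0\le v_0\in L^\infty,\qquad v_0\not\equiv0,\qquad v_0=(1+o(1))\,\Phi(u_0)\quad\mbox{as }|x|\to\infty.
\end{equation}
Note that $\Phi(u_0)$ is comparable to $u_0$. We measure the local mass of $u_0$ by the bounded function
$$
m_0(y)=\int e^{-|y-z|/4}u_0(z)\,dz.
$$
Its logarithm has Lipschitz constant at most $1/4$, and \eqref{vanish} implies that $m_0\to0$ at infinity.

\begin{prop}\label{layer}
Assume \eqref{admissible}, and let $v=v[v_0]$ and $\ep>0$. For every large $T$ there are $\delta,R>0$ such that, with $E=\{m_0>\delta\}\cup B_R$ and $g=G_T*\Phi(u_0)$,
$$
\int_{\R^N\setminus E}\big(|w^T(T)-g|+|v(T)-g|\big)\phi\le\ep\|u_0\|_\phi\quad\mbox{for every $\ell_T$-weight }\phi.
$$
\end{prop}

\begin{proof}
In this proof $C$ may depend on $u_0$ and $v_0$, and $C_T$ also on $T$. We assume that $\ell_T\ge8$, so that $\|m_0\|_\phi\le C\|u_0\|_\phi$. Let $\gamma=\min\{(p-1)/2,1/N,1/2\}$.

We begin with $v$. We have $v_0\le Cu_0$ outside a ball, and $m_0(y)\ge ce^{-|y|/4}$. Hence $G_s*v_0\le C_Ts^{-N/2}m_0$ for $s\le2T$, and so $v^{p-1}\le Cv^\gamma\le C_Ts^{-1/2}m_0^\gamma$ for $s\le T$. Since $G_r(z)e^{|z|/8}\le C_TG_{2r}(z)$ for $r\le T$,
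\begin{align*}
0\le G_T*v_0-v(T)&=\int_0^TG_{T-s}*v^p(s)\,ds\\
&\le C_Tm_0^\gamma\int_0^Ts^{-1/2}G_{2T-s}*v_0\,ds\le C_Tm_0^{1+\gamma}.
\end{align*}
Moreover, $G_T*v_0-g=o(m_0)$ as $|y|\to\infty$. This follows from \eqref{admissible}, because the contribution of any ball decays like a Gaussian.

To treat $u$, let $h(y,s)$ solve $h_s=-h-h^p$ with $h(y,0)=u_0(y)$. Then
$$
0\le h\le e^{-s}u_0,\qquad h\le u,\qquad\int_0^\infty h\,ds=\int_0^{u_0}\frac{r\,dr}{r+r^p}=\Phi(u_0).
$$
The difference $\tilde u=u-h$ vanishes at $s=0$ and solves $\tilde u_s=L\tilde u+J*h-(u^p-h^p)$. As $J*h\le Cm_0$ and $J*m_0\le Cm_0$, we get $0\le\tilde u\le C_Tm_0$ for $s\le T$. Therefore,
$$
0\le u^p-h^p\le C_T(u_0+m_0)^{p-1}m_0\le C_T(u_0+m_0)m_0^\gamma.
$$
To check the last inequality, distinguish the cases $u_0\le m_0^{1/2}$ and $u_0>m_0^{1/2}$. Now $S(r)\K\le C_T\K$ for $r\le T$, and $\K*\big((u_0+m_0)m_0^\gamma\big)\le Cm_0^{1+\gamma}$. So the variation of constants formula for $\tilde u$ gives
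$$
\big|\K*u(T)-\tilde g\big|\le C_Tm_0^{1+\gamma},\qquad\tilde g=\K*h(T)+\int_0^T\big[S(T-s)(\K*J)\big]*h(s)\,ds.
$$
Since $g=\int_0^\infty G_T*h(s)\,ds$, inequality \eqref{young} shows that
$$
\|\tilde g-g\|_\phi\le\Big(Ce^{-T}+\int_0^Te^{-s}\int\big|S(T-s)(\K*J)-G_T\big|e^{|z|/\ell_T}dz\,ds\Big)\|u_0\|_\phi.
$$
The inner integral is bounded by \eqref{moments}, and for each $s$ it tends to $0$ as $T\to\infty$ by \eqref{kernel2}. Thus $\|\tilde g-g\|_\phi\le\omega(T)\|u_0\|_\phi$.

We fix $T$ so large that $\omega(T)\le\ep/2$. If $\delta$ is small and $R$ is large, all the other errors are bounded outside $E$ by an arbitrarily small multiple of $m_0$. This proves the proposition.
\end{proof}

\section{Asymptotic behavior for the equation with absorption}\label{result}

We can now prove the main result.

\begin{teo}\label{main}
Let $p>1$ and $0\le u_0\in L^\infty(\R^N)$, $u_0\not\equiv0$. Let $u$ be the solution to \eqref{problem}. There is a bounded, nontrivial $v_0\ge0$ such that $v=v[v_0]$ satisfies
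\begin{equation}\label{dmain}
d_\theta(u,v)\le C\theta^4\quad\mbox{for }0<\theta\le\theta_0,
\end{equation}
where $C$ and $\theta_0$ depend only on $N$, $J$ and $p$. Moreover, the stronger estimate
\begin{equation}\label{Dmain}
D_\theta(u,v)\le C\theta^4\quad\mbox{for }0<\theta\le\theta_0
\end{equation}
holds for every $v_0$ satisfying \eqref{admissible}, in each of the following cases:
\begin{enumerate}
\item $p\le1+2/N$;
\item $p>1+2/N$, $u_0\notin L^1$ and \eqref{vanish} holds;
\item $p>1+2/N$, $u_0\in L^1$ and $\lim_{t\to\infty}\int v(t)=\lim_{t\to\infty}\int u(t)$. Such data $v_0$ exist.
\end{enumerate}
\end{teo}

Estimate \eqref{Dmain} gives \eqref{global}, on taking $\ep$ proportional to $\theta^4$. By Lemma \ref{zone} it implies \eqref{dmain}. It also implies that $\|u(t)-v(t)\|_\infty=o(\|v(t)\|_\infty)$, since $\|v(t)\|_\infty\ge ct^{-\kappa-N/2}$ for large $t$, with $c$ depending on $v_0$.

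\begin{proof}
In cases (1)--(3), by Proposition \ref{restart}, it is enough to show that $D_\theta(w^T,v)\to0$ as $T\to\infty$. While doing so we let constants depend on $u_0$ and $v_0$, but not on $T$. We take $\ep$ small, $T$ large, and $E$, $g$ as in Proposition \ref{layer}.

\medskip
\emph{Cases (1) and (2).} Let $v_1=w^T$, $v_2=v$, and let $\phi$ be an $\ell_T$-weight. As all the functions involved are bounded, $\|v_i(T)-g\|_\phi\le\ep\|u_0\|_\phi+C\int_E\phi$. By \eqref{heatw}, $\|g\|_\phi\ge c\|u_0\|_\phi$. Hence $\|u_0\|_\phi\le C\|v_i(T)\|_\phi+C\int_E\phi$, and \eqref{hyp} holds with $C\ep$ in place of $\ep$.

Observe that $v_1(T)\ge c_T\K*u_0$ and $v_2(T)\ge c_TG_T*v_0$. In case (2), $E$ is bounded, so condition (b) of Proposition \ref{stability} holds. In case (1) we check (a). There is $\rho>0$ such that $m_0(y)>\delta$ implies $\int_{B_\rho(y)}u_0\ge\delta/2$. If in addition $|y|$ is large, then $\int_{B_\rho(y)}v_0\ge c\delta$. This gives the required lower bound outside a ball. Inside the ball it follows because $v_i(T)$ is positive and continuous. We conclude that $D_\theta(w^T,v)\le C\ep$.

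\medskip
\emph{Case (3).} Now $\int_0^\infty\|S(t)u_0\|_\infty^{p-1}dt<\infty$, so $M=\lim\int u(t)$ is positive. For $T>s$, the quotient of $u(T)$ and $S(T-s)u(s)$ tends to $1$ as $s\to\infty$, uniformly in $x$ and $T$. Hence Proposition \ref{kernel} gives $\|u(T)-MG_T\|_1\to0$. The same holds for $\K*u(T)$ and for $v(T)$. Therefore $\|w^T(T)-v(T)\|_1=\omega(T)$.

The set $E$ is bounded, and $|w^T-v|$ is subcaloric. With $H$ as in \eqref{H}, Proposition \ref{layer} gives, for large $t$,
$$
|w^T-v|(x,t)\le C\|w^T(T)-v(T)\|_H\le C\ep\|u_0\|_H+C\omega(T)H(0).
$$
Since $H$ is a $\sqrt\tau$-weight, \eqref{admissible}, \eqref{heatw} and \eqref{linear} show that
$$
\|u_0\|_H+H(0)\le C\|v_0\|_H\le C\|G_T*v_0\|_H\le C\big(Q_\tau*v(t')\big)(x).
$$
By \eqref{harnack}, $D_\theta(w^T,v)\le C(\ep+\omega(T))$.

To see that a suitable datum exists, consider $v_0=\Phi(u_0)\chi_{\{|x|>R\}}+\mu|B_R|^{-1}\chi_{B_R}$ with $R$ large. By \eqref{contr}, the limit mass of $v[v_0]$ is continuous in $\mu$. It is less than $M$ for $\mu=0$, and by \eqref{half} it is greater than $M$ for $\mu=3M$.

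\medskip
\emph{The remaining case.} It remains to prove \eqref{dmain} when $p>1+2/N$ and $u_0\notin L^1$. We glue together the data $f_T=\K*u(T)$, which are nonintegrable and bounded by $\|u_0\|_\infty$. We need three facts.

First, $D_\theta(v[f_T],w^T)=0$. Indeed, $v[f_T](t)=w^T(t+T)$ and $|G_{\tau+T}-G_\tau|\le o(1)Q_\tau$. So \eqref{two} gives $|w^T(t+T)-w^T(t)|\le o(1)\,Q_\tau*w^T(t')$, and we apply \eqref{harnack}.

Second, if two bounded nonintegrable data $f,g\ge0$ agree outside a ball, then $D_\theta(v[f],v[g])=0$. This follows from \eqref{contr} and Proposition \ref{stability}(b), with $T=1$ and $\ep=0$.

Third, $\partial_Tf_T=(L\K)*u-\K*u^p$, and so $|\partial_T\log f_T|\le C$ for $T\ge1$. Put $T_j=T_0+\sqrt j$ and $F_j=f_{T_j}$. Then $|\log(F_{j+1}/F_j)|\le\ep_j$ with $\ep_j\to0$.

We define by induction data $g_j$ that agree with $F_j$ outside a ball, and increasing sequences $t_j\to\infty$ and $R_j\to\infty$. Let $g_1=F_1$. Given $g_j$, Proposition \ref{restart}, Lemma \ref{zone} and the first two facts show that $d_\theta(u,v[g_j])\le C\theta^4+\omega(T_j)$, where $C$ is the constant of Proposition \ref{restart}. We choose $t_j\ge j$ such that
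\begin{equation}\label{glue1}
\Big|\log\frac u{v[g_j]}\Big|\le C\theta^4+\omega(T_j)+\frac1j\quad\mbox{for }t\ge t_j,\ |x|\le\theta t^{3/4},\ \theta\in\Big\{\theta_0,\frac{\theta_0}2,\dots,\frac{\theta_0}j\Big\}.
\end{equation}
By \eqref{contr} and the positivity of $v[g_j]$, we can then choose $R_j$ so large that
\begin{equation}\label{glue2}
\Big|\log\frac{v[f]}{v[g_j]}\Big|\le\frac1j\quad\mbox{for }1\le t\le t_j,\ |x|\le t^{3/4},
\end{equation}
whenever $0\le f\le\|u_0\|_\infty$ and $f=g_j$ in $B_{R_j}$. Finally, we let $g_{j+1}=g_j$ in $B_{R_j}$ and $g_{j+1}=F_{j+1}$ elsewhere. Then $|\log(g_{j+1}/g_j)|\le\ep_j$, so \eqref{contr} gives
\begin{equation}\label{glue3}
\big|\log\big(v[g_{j+1}]/v[g_j]\big)\big|\le\ep_j\quad\mbox{everywhere}.
\end{equation}

Let $v_0=\lim g_j$, which agrees with $g_j$ in $B_{R_j}$ for every $j$. For $t_j\le t\le t_{j+1}$ we combine \eqref{glue1}, \eqref{glue3}, and \eqref{glue2} with index $j+1$. Letting $j\to\infty$, we get $d_\theta(u,v[v_0])\le C\theta^4$ for $\theta=\theta_0/k$, $k=1,2,\dots$ Since $d_\theta$ is nondecreasing in $\theta$, \eqref{dmain} holds with $16C$.
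\end{proof}

Neither the region nor the order of the error in \eqref{dmain} can be improved.

\begin{teo}\label{sharp}
Let $p>1$ and let $u_0$ have compact support. There is $c>0$, depending only on $N$ and $J$, such that $d_\theta(u,v[v_0])\ge c\theta^4$ for every $\theta\in(0,1]$ and every bounded, nontrivial $v_0\ge0$.
\end{teo}

\begin{proof}
Let $v=v[v_0]$ and assume that $d=d_\theta(u,v)<\infty$. We allow $C$ and $c$ to depend on the data, except in exponents. For large $t$, choose $\xi$ with $|\xi|=c_1\theta t^{-1/4}$, where $c_1=c_1(N,J)$ is small. Put $\lambda=\lambda(\xi)$ and $I(s)=\int e^{\xi\cdot y}u(y,s)\,dy$. Comparison with $S(s)u_0$ gives, for $|\zeta|\le1$,
$$
u(y,s)\le Ce^{\lambda s-\xi\cdot y},\qquad\int e^{\zeta\cdot y}u(s)\le Ce^{\lambda(\zeta)s},\qquad I(s)\ge c(1+s)^{-\kappa}e^{\lambda s}.
$$
Let $\gamma=\min\{1/2,p-1\}$. Since $u^p\le Cu^{1+\gamma}$ and $\lambda((1-\gamma)\xi)\le(1-\gamma)^2\lambda$,
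$$
\int e^{\xi\cdot y}u^p(s)\le Ce^{\gamma\lambda s}\int e^{(1-\gamma)\xi\cdot y}u(s)\le C(1+s)^\kappa e^{-\gamma(1-\gamma)\lambda s}I(s).
$$
Now $I'=\lambda I-\int e^{\xi\cdot y}u^p$, and $\lambda t\ge\a c_1^2\theta^2\sqrt t$. Hence
\begin{equation}\label{tilt}
I(t)=(1+o(1))e^{\lambda t/2}I(t/2),\qquad I(t/2)\to\infty.
\end{equation}

Let $2r=\theta(t/2)^{3/4}$. Since $\chi_{\{|y|>r\}}\le\sum_{i,\pm}e^{|\xi|(\pm y_i-r/\sqrt N)}$, for small $c_1$ we have
$$
\int_{|y|>r}e^{\xi\cdot y}u(t)\le Ce^{\lambda(2\xi)t-|\xi|r/\sqrt N}\to0.
$$
On the other hand, $v$ is bounded and $v(t)\le G_{t/2}*v(t/2)$, so that
$$
\int_{B_r}e^{\xi\cdot y}v(t)\le e^{\a|\xi|^2t/2}\int_{B_{2r}}e^{\xi\cdot y}v(t/2)+Cr^Ne^{|\xi|r-r^2/(4\a t)}.
$$
The last term also tends to $0$ if $c_1$ is small. Using the definition of $d$ at the times $t$ and $t/2$, we obtain $I(t)\le(e^{2d}+o(1))e^{\a|\xi|^2t/2}I(t/2)$. By \eqref{tilt} and \eqref{lambda},
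$$
2d\ge\lim_{t\to\infty}\frac t2\big(\lambda-\a|\xi|^2\big)=\frac{\mathfrak b}2c_1^4\theta^4.\qedhere
$$
\end{proof}

\section{The supercritical and the critical cases}\label{appl}

Our first application contains the main theorem of \cite{TW1}. That theorem follows from the last statement below and the behavior of $G_t*u_0$ in the sets $|x|\le K\sqrt t$ (see \cite{KP,KU}).

\begin{teo}\label{super}
Assume that $u_0\notin L^1$ satisfies \eqref{vanish} and $\int_1^\infty\|G_t*u_0\|_\infty^{p-1}dt<\infty$. Then
$$
\frac{u(x,t)}{\big(G_t*\Phi(u_0)\big)(x)}\to1\quad\mbox{uniformly for }|x|\le R(t),\quad\mbox{whenever }R(t)=o(t^{3/4}).
$$
If $u_0\to0$ at infinity, $\Phi(u_0)$ may be replaced by $u_0$. If \eqref{power} holds with $0<\alpha\le N$ and $p>1+2/\alpha$, then
$$
\sup_{x\in\R^N}\Big|\frac{u(x,t)}{(G_t*u_0)(x)}-1\Big|\to0\quad\mbox{as }t\to\infty.
$$
\end{teo}

\begin{proof}
The hypothesis forces $p>1+2/N$. Let $f=\Phi(u_0)$, or $f=u_0$ if $u_0\to0$ at infinity, and put $f_R=f\chi_{\{|x|>R\}}$. Theorem \ref{main}(2) applies to $v_0=f_R$. By \eqref{vanish} and dominated convergence, $\int_0^\infty\|G_t*f_R\|_\infty^{p-1}dt\to0$ as $R\to\infty$. So, by \eqref{linear}, $v[f_R]/(G_t*f_R)$ is uniformly close to $1$ for large $R$.

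Moreover, $G_t(x-y)/G_t(x)\to1$ uniformly for $|x|\le t^{3/4}$ and bounded $y$. As $f\notin L^1$, it follows that $(G_t*f_R)/(G_t*f)\to1$ uniformly for $|x|\le t^{3/4}$. This proves the first two statements.

Under \eqref{power}, the bound $G_t+W_t\le CQ_t$ gives $\|G_t*u_0\|_\infty+\|S(t)u_0\|_\infty\le Ct^{-\alpha/2}\log t$ for large $t$. Thus the previous part applies, and only the region $|x|\ge t^{2/3}$ remains. By the nonlocal version of \eqref{linear} and dominated convergence,
$$
(1-\ep)S(t)f_R\le u(t)\le S(t)u_0\quad\mbox{for large }R.
$$
In that region, the mass of $G_t$ and of $W_t$ outside the ball of radius $|x|^{7/8}$ is at most $C\exp(-c|x|^{1/8})$. Hence $S(t)f_R$, $S(t)u_0$ and $G_t*u_0$ all equal $(A+o(1))|x|^{-\alpha}$ there.
\end{proof}

\begin{rem}\label{example}\rm
The function $\Phi$ cannot be dispensed with. Let $p>1+2/N$, and let $u_0$ be the characteristic function of the union of the balls with center $(4^j,0,\dots,0)$ and volume $1/j$, $j\ge1$. Then $\|G_t*u_0\|_\infty\le Ct^{-N/2}\log t$ for $t\ge2$, so Theorem \ref{super} applies, with $\Phi(u_0)=\Phi(1)u_0$. The argument in its proof also gives $v[u_0]/(G_t*u_0)\to1$ for $|x|\le t^{3/4}$. Therefore $u(0,t)/v[u_0](0,t)\to\Phi(1)<1$.
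\end{rem}

We finish with the two cases left open in \cite{CQW}.

\begin{teo}\label{critical}
Let $p=1+2/N$.
\begin{enumerate}
\item The limit \eqref{logprofile} holds if and only if $\int_{|x|>r}u_0=o\big((\log r)^{-N/2}\big)$ as $r\to\infty$.
\item If $|x|^Nu_0(x)\to A>0$ as $|x|\to\infty$, then $t^{N/2}\|u(t)-U_A(t)\|_\infty\to0$. Here $U_A(x,t)=t^{-N/2}F_A(x/\sqrt t)$ is the positive self-similar solution of \eqref{local} given by the increasing limit of $v[\min\{n,A|x|^{-N}\}]$ as $n\to\infty$.
\end{enumerate}
\end{teo}

\begin{proof}
By Theorem \ref{main}(1), $\|u-v\|_\infty=o(\|v\|_\infty)$ for every $v=v[v_0]$ with $v_0$ as in \eqref{admissible}. So it is enough to prove the statements for one such $v$.

For (2) we take $v_0=\min\{1,A|x|^{-N}\}$. The solutions $k^Nv(kx,k^2t)=v[\min\{k^N,A|x|^{-N}\}]$ increase with $k$. They are bounded by $(\kappa/t)^\kappa$ and by $B|x|^{-N}$, which is a supersolution for $x\ne0$ if $B$ is large. Hence they converge to a solution $U_A$, which is invariant under the scaling. At $t=1$ the convergence is uniform, by Dini's theorem and the bound at infinity. This proves (2).

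For (1) we take $v_0=\Phi(u_0)$ and proceed in three steps. The first one is in essence the result of \cite{GKS}; we include a proof for completeness.

\medskip
\emph{Step 1. If $f\ge0$ is bounded and nontrivial and $\int(1+|x|)f<\infty$, then $Z=v[f]$ satisfies \eqref{logprofile}.}

Let $M(t)=\int Z(t)$, so that $M'=-\int Z^p$. Suppose that $M$ has a positive limit. Since $Z\le G_t*f$, a fixed positive amount of mass stays in $B_{R\sqrt t}$ for some $R$. H\"older's inequality then gives $M'\le-c/t$, which is impossible. Thus $M\to0$, and $\|Z(t)\|_\infty^{p-1}\le CM(t/2)^{p-1}/t=o(1/t)$. It follows that, for each fixed $k\ge2$,
$$
Z(t)=(1+o(1))\,G_{t-t/k}*Z(t/k),\qquad M(t)=(1+o(1))M(t/k).
$$
The quantity $\mu(t)=t^{-1/2}M(t)^{-1}\int|y|Z(t)$ satisfies $\mu(2t)\le(2^{-1/2}+o(1))\mu(t)+C$, so it is bounded for $t\ge1$. For $1\le q\le\infty$ we have
$$
\|G_{t-t/k}(\cdot-y)-G_t\|_q\le C\big(|y|t^{-1/2}+1/k\big)\|G_t\|_q.
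$$
Consequently, $\|Z(t)-M(t)G_t\|_q\le(Ck^{-1/2}+o(1))M(t)\|G_t\|_q$, where $k$ is arbitrary. Taking $q=p$ we get
$$
M'=-(1+o(1))\frac{p^{-N/2}}{4\pi\a t}M^p,\qquad\mbox{whence}\qquad M(t)=(1+o(1))\Big(\frac{2\pi\a Np^{N/2}}{\log t}\Big)^{N/2}.
$$
Taking $q=\infty$ we get \eqref{logprofile}.

\medskip
\emph{Step 2. Sufficiency.} Fix $r_0$ such that $\underline v=v[v_0\chi_{B_{r_0}}]$ is nontrivial. By Step 1, $\underline v\le v$ provides the lower bound. For the upper bound, let $r=t^\ep$ with $0<\ep<1/2$. By \eqref{contr} and the hypothesis,
$$
v(t)\le v[v_0\chi_{B_r}](t)+o\big((t\log t)^{-N/2}\big).
$$
We have $v[v_0\chi_{B_r}](r^2)\le G_{r^2}*(v_0\chi_{B_r})\le BG_{2r^2}$, with $B$ independent of $r$. By scaling and comparison,
$$
v[v_0\chi_{B_r}](x,t)\le r^{-N}v[BG_2]\big(x/r,\,t/r^2-1\big).
$$
Step 1 applied to $v[BG_2]$ gives the upper bound, up to the factor $(1-2\ep)^{-N/2}$. Now let $\ep\to0$.

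\medskip
\emph{Step 3. Necessity.} Assume that $v$ satisfies \eqref{logprofile}. Then $\zeta=v-\underline v\ge0$ satisfies
$$
\|\zeta(t)\|_\infty=o\big((t\log t)^{-N/2}\big),\qquad\zeta_t\ge\a\Delta\zeta-\frac C{t\log t}\zeta\quad\mbox{for large }t.
$$
Suppose that for some $\ep\in(0,1)$ and arbitrarily large $r$ there is $0\le f\le v_0$, supported in $\{r\le|x|\le r^2\}$, with $\int f=\ep(\log r)^{-N/2}$. Then $\int_0^r\|G_s*f\|_\infty^{p-1}ds\le C$, and \eqref{linear} gives $v(r)\ge cG_r*f$. At least half of the mass of $G_r*f$ lies in $\{r/2<|x|<2r^2\}$, while the mass of $\underline v(r)$ in that set is $O(e^{-cr})$. Hence $\int_{B_{2r^2}}\zeta(r)\ge c\ep(\log r)^{-N/2}$. Since $\int_r^{r^4}(t\log t)^{-1}dt=\log4$,
$$
\zeta(0,r^4)\ge c\big(G_{r^4-r}*\zeta(r)\big)(0)\ge c\ep\,r^{-2N}(\log r)^{-N/2},
$$
a contradiction. So $\int_{r<|x|<r^2}v_0=o\big((\log r)^{-N/2}\big)$. Adding this estimate over the radii $r,r^2,r^4,\dots$ gives the stated condition, because $v_0$ is comparable to $u_0$.
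\end{proof}

\end{document}
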